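\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\re}{Re}
\newcommand{\E}{\mathbb E}
\newcommand{\I}{\mathcal I}
\newcommand{\Sph}{\mathbb S}
\newcommand{\ac}{\alpha_{\mathrm c}}

\title[Sharp CMLSI on spheres]
{Sharp Complete Modified Log-Sobolev Inequalities on Spheres and under
Curvature-Dimension Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

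\begin{document}

\begin{abstract}
We show that the complete modified logarithmic Sobolev constant of the
heat semigroup on the sphere \(\Sph^d\) equals \(d\) in every dimension.
More generally, on a closed weighted manifold satisfying
\(\mathrm{CD}(K,N)\), the Bogoliubov--Kubo--Mori Fisher information of
matrix-valued functions decays at an explicit rate depending only on
\(K\), \(N\) and the spectral gap. For \(N>1\) this gives the optimal
Bakry--\'Emery--Lichnerowicz constant \(NK/(N-1)\), independently of the
matrix size, and for \(N=1\) it contains the known result on the circle.
The sharp constant also holds on the Connes--Landi quantum spheres.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

The optimal constant in Gross's logarithmic Sobolev inequality
\cite{Gross} is known for few compact manifolds, and the round sphere is
the basic example. Let \(\mu\) be the uniform probability measure on the
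unit sphere \(\Sph^d\) and let \(\Delta\geq0\) be the Laplacian. Every
smooth \(g:\Sph^d\to(0,\infty)\) satisfies the modified log-Sobolev
inequality (MLSI)
\begin{equation}
 \int g\log g\,d\mu-\Bigl(\int g\,d\mu\Bigr)\log\Bigl(\int g\,d\mu\Bigr)
 \leq\frac1{2d}\int(\Delta g)\log g\,d\mu .
 \label{eq:scalar}
\end{equation}
This is due to Weissler \cite{Weissler} for \(d=1\) and to Mueller and
Weissler \cite{MW} in general. Bakry and \'Emery \cite{BE} derived it
for \(d\geq2\) from curvature and dimension alone. Our first result is
that \eqref{eq:scalar} survives, with the same constant, for functions
with values in the cone \(M_n^{++}\) of positive definite matrices.

\begin{theorem}\label{thm:sphere}
Let \(d,n\geq1\), let \(g:\Sph^d\to M_n^{++}\) be smooth, and put
\(\E g=\int g\,d\mu\). Then
\begin{equation}
 \tr\Bigl(\int_{\Sph^d}g\log g\,d\mu-(\E g)\log(\E g)\Bigr)
 \leq\frac1{2d}\tr\int_{\Sph^d}(\Delta g)(\log g-\log\E g)\,d\mu .
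 \label{eq:main}
\end{equation}
The constant is optimal. If \(d\geq2\), equality holds only for constant
\(g\).
\end{theorem}

We write \(D(g\Vert\E g)\) for the left side of \eqref{eq:main} and
\(\I(g)/(2d)\) for the right side. An inequality
\(2\alpha D(g\Vert\E g)\leq\I(g)\) valid for all matrix sizes is called a
complete modified log-Sobolev inequality (CMLSI). It was introduced by
Gao, Junge and LaRacuente \cite{GJL} as a form of MLSI which is stable
under tensor products of quantum Markov semigroups. With \(\ac\) denoting
the best constant, Theorem~\ref{thm:sphere} reads
\[
   \ac(\Delta_{\Sph^d})=d .
\]
The case \(d=1\) is a recent theorem of Zhao \cite{Zhao}, which answered
\cite[Problem~6.5]{GJLL}. For \(d\geq2\), the best earlier bound known to
us is \(\ac\geq d-1\). It comes from the complete Bakry--\'Emery theorem
of Li, Junge and LaRacuente \cite{LJL}, see also \cite{BGJ}, which
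gives \(\ac\geq K\) when the Ricci curvature is at least \(K>0\).
Dimensional curvature conditions for quantum Markov semigroups were
studied by Wirth and Zhang \cite{WZ}. For complete entropy contraction
from mixing times or hyperboundedness, see \cite{BGJ,GJLL,GW}.

The circle and the spheres are equality cases of one geometric estimate.
Let \(M\) be a closed connected Riemannian manifold of dimension \(d\),
with a smooth probability measure \(d\mu=e^{-V}d\mathrm{vol}\). Put
\[
 \Delta=-\operatorname{div}\nabla+\nabla V\cdot\nabla,
 \qquad H_t=e^{-t\Delta},
\]
and let \(\lambda\) be the first positive eigenvalue of \(\Delta\). For
\(K\in\mathbb R\) and a real \(N\geq d\), the condition
\(\mathrm{CD}(K,N)\) means that
\begin{equation}
 \Ric+\nabla^2V-\frac{dV\otimes dV}{N-d}\geq K .
 \label{eq:CD}
\end{equation}
When \(N=d\), the function \(V\) is required to be constant, and terms
with denominator \(N-d\) are omitted here and below. Condition
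\eqref{eq:CD} implies the Lichnerowicz inequality
\((N-1)\lambda\geq NK\).

\begin{theorem}\label{thm:CD}
Assume \(\mathrm{CD}(K,N)\), and set
\begin{equation}
 \beta=\lambda-\frac{(N-1)\lambda-NK}{\sqrt{N(N+2)}} .
 \label{eq:beta}
\end{equation}
Let \(n\geq1\) and let \(g:M\to M_n^{++}\) be smooth.
\begin{enumerate}
\item[(i)] For all \(t\geq0\) we have
\(\I(H_tg)\leq e^{-2\beta t}\I(g)\). Moreover,
\[
   K+\frac{\lambda}{N}\leq\beta\leq\ac(\Delta)\leq\lambda .
\]
In particular, \(\ac(\Delta)\geq NK/(N-1)\) if \(N>1\), and
\(\ac(\Delta)=\lambda\) whenever \((N-1)\lambda=NK\).
\item[(ii)] If \(K>0\), \(N>1\) and \(\tr\E g=1\), then
\begin{equation}
 D(g\Vert\E g)\leq\frac1{2\delta}
   \log\Bigl(1+\delta\,\frac{N-1}{NK}\,\I(g)\Bigr),
 \qquad \delta=\frac{4N-1}{4(N+2)^2}.
 \label{eq:improved}
\end{equation}
\end{enumerate}
\end{theorem}

The scalar models for (i) are the estimates of Bakry and \'Emery
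\cite{BE}, Rothaus \cite{Rothaus} and Ji \cite{Ji}, and we follow their
scheme of combining Bochner's formula, the spectral gap and an
integration by parts. For scalar inequalities of type (ii), see
\cite{DEKL}. From \cite{Zhao} we take the decomposition of \(\I\) into
resolvent energies and the matrix Wirtinger inequality, whose proof works
on any closed manifold. On the circle each resolvent energy decays
separately, because a cubic error term is an exact derivative. That
cancellation is special to dimension one. We replace it by a pointwise
comparison between the third and fourth derivatives of
\(\tr(a\log a)\), Lemma~\ref{lem:quartic}, which is the main new
ingredient.

As on tori, the complete inequality can be transferred to noncommutative
deformations. Let \(k=\lfloor(d+1)/2\rfloor\) and view \(\Sph^d\) inside
\(\mathbb C^k\) or \(\mathbb C^k\times\mathbb R\), so that \(\mathbb T^k\)
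acts by rotating the complex coordinates \(z_1,\dots,z_k\). For a real
skew-symmetric \(k\times k\) matrix \(\theta\), let
\((\mathcal R_\theta^k,\tau_\theta)\) be the von Neumann algebra of the
quantum torus, generated by unitaries with
\(U_iU_j=e^{2\pi\sqrt{-1}\,\theta_{ij}}U_jU_i\). It carries the gauge
action \(\sigma_u(U_j)=u_jU_j\), \(u\in\mathbb T^k\). The Connes--Landi
sphere \cite{CL,CDV} is the algebra
\[
 L_\infty(\Sph^d_\theta)=
 \bigl\{f\in L_\infty(\Sph^d)\,\bar\otimes\,\mathcal R_\theta^k:
   f(u\cdot x)=\sigma_u(f(x))\text{ for all }u\in\mathbb T^k\bigr\},
\]
with the trace \(\tau=\int\tau_\theta\,d\mu\). Its heat semigroup
\(e^{-t\Delta_\theta}\) is the restriction of \(H_t\otimes\mathrm{id}\).
We write \(\alpha\) for the MLSI constant without matrix amplification.

\begin{corollary}[Quantum spheres]\label{cor:theta}
For every \(d\geq1\) and every \(\theta\), the heat semigroup on
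\(\Sph^d_\theta\) satisfies
\[
  \ac(\Delta_\theta)=\alpha(\Delta_\theta)=d .
\]
\end{corollary}

For the ordinary, unmodified log-Sobolev inequality on quantum tori, the
sharp constant was recently found by Yao \cite{Yao}, by a different
method.

We do not know whether \(\ac=\alpha\) on every closed manifold.
Theorem~\ref{thm:CD} proves this when \((N-1)\lambda=NK\), but we do not
claim that \eqref{eq:beta} is optimal otherwise. Indeed, for scalar
functions Ji \cite{Ji} obtains Fisher information decay with the smaller
factor \((N-1)/(N(N+2))\) in place of \(1/\sqrt{N(N+2)}\). On
\(\mathbb{RP}^2\), for instance, the Ricci bound gives \(\ac\geq1\),
Theorem~\ref{thm:CD} gives \(\ac\geq6-\sqrt2>4.58\), and the scalar
constant lies between \(5.55\) and \(5.84\) \cite{Ji}.

\section{Proofs of Theorems \ref{thm:sphere} and \ref{thm:CD}}
\label{sec:proofs}

\subsection{Matrix-valued entropy and its derivatives}
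\label{subsec:setup}

Let \(\Phi(a)=\tr(a\log a)\) on \(M_n^{++}\). Fix \(a\in M_n^{++}\) and
write \(R_s=(a+s)^{-1}\) for \(s\geq0\). The letters \(h,h',h_1,\dots\)
will denote self-adjoint matrices. The Hessian of \(\Phi\) is the
Bogoliubov--Kubo--Mori inner product
\[
 \langle h_1,h_2\rangle=\langle h_1,h_2\rangle_a
 :=\Phi''_a(h_1,h_2)=\int_0^\infty\tr(R_sh_1R_sh_2)\,ds ,
\]
and \(\|\cdot\|\) is the associated norm. Put
\[
 W(h_1,h_2,h_3,h_4)=\re\int_0^\infty\tr(R_sh_1R_sh_2R_sh_3R_sh_4)\,ds .
\]
This form is invariant under cyclic shifts and under reversal of its
arguments. The derivative of \(R_s\) in the direction \(h\) is
\(-R_shR_s\), so
\begin{align}
 \Phi'''_a(h_1,h_2,h_3)&=-2\re\int_0^\infty\tr(R_sh_1R_sh_2R_sh_3)\,ds,
 \label{eq:third}\\
 \Phi''''_a(h,h,h',h')&=4W(h,h,h',h')+2W(h,h',h,h').
 \label{eq:fourth}
\end{align}
Define the self-adjoint matrix \(C(h_1,h_2)\) by
\[
  \langle C(h_1,h_2),h\rangle=-\Phi'''_a(h_1,h_2,h)
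  \qquad\text{for all }h=h^* .
\]
For \(n=1\) it equals \(h_1h_2/a\). To a tuple \(h_1,\dots,h_d\) we
attach
\begin{equation}
\begin{aligned}
 C_{ij}&=C(h_i,h_j), &\qquad P&=\sum_iC_{ii},\\
 Q&=\sum_{i,j}\Phi''''_a(h_i,h_i,h_j,h_j), &
 w&=\sum_{i,j}W(h_i,h_i,h_j,h_j).
\end{aligned}
\label{eq:quantities}
\end{equation}
Differentiating \(\Phi''_{ca}=c^{-1}\Phi''_a\) at \(c=1\) gives the first
of the identities
\begin{equation}
 \langle P,a\rangle=\sum_i\|h_i\|^2,\qquad \|a\|^2=\tr a .
 \label{eq:homogeneity}
\end{equation}
The second follows from \(\int_0^\infty x^2(x+s)^{-2}ds=x\).

Now let \(g:M\to M_n^{++}\) be smooth, and put \(L=-\Delta\), acting
entrywise. We write \(g_i\), \(g_{ij}\), \(V_i\), and so on, for
covariant derivatives in an orthonormal frame. At a point \(x\in M\), the
notation above always refers to \(a=g(x)\) and \(h_i=g_i(x)\). The
quantities \(P,Q,w\) do not depend on the frame. Integration by parts
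gives
\begin{equation}
 \I(g)=\int\tr\bigl((\Delta g)\log g\bigr)\,d\mu
      =\int\sum_i\|g_i\|^2\,d\mu .
 \label{eq:fisher}
\end{equation}

\begin{definition}
The constant \(\ac(\Delta)\) is the largest \(\alpha\geq0\) such that
\(2\alpha D(g\Vert\E g)\leq\I(g)\) for every \(n\) and every smooth
\(g:M\to M_n^{++}\).
\end{definition}

Along the heat flow, \(H_tg\) stays in a compact subset of \(M_n^{++}\)
and converges uniformly to \(\E g\). Also,
\begin{equation}
 \frac d{dt}D(H_tg\Vert\E g)=-\I(H_tg),
 \qquad\text{hence}\qquad
 D(g\Vert\E g)=\int_0^\infty\I(H_tg)\,dt .
 \label{eq:debruijn}
\end{equation}
In particular, \(\ac(\Delta)\) is also the best constant in
\begin{equation}
  D(H_tg\Vert\E g)\leq e^{-2\alpha t}D(g\Vert\E g),\qquad t\geq0 .
  \label{eq:decay}
\end{equation}
For quantum spheres we take \eqref{eq:decay}, for bounded positive
elements, as the definition of the constants.

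\subsection{A reflection of the resolvent parameter}
\label{subsec:reflection}

This subsection is pointwise. Fix \(a\), and choose a basis in which
\(a=\operatorname{diag}(a_1,\dots,a_n)\). Let \(\mathcal K\) be the real
Hilbert space of functions \(X:(0,\infty)\to M_n\) with inner product
\[
 (X,Y)=\re\int_0^\infty\tr\bigl(R_sX(s)^*R_sY(s)\bigr)\,ds
 =\re\sum_{p,q}\int_0^\infty
   \frac{\overline{X_{pq}(s)}\,Y_{pq}(s)}{(a_p+s)(a_q+s)}\,ds .
\]
On constant self-adjoint functions it agrees with
\(\langle\cdot,\cdot\rangle\), so we denote its norm by \(\|\cdot\|\) as
well. The measure \(ds/((a_p+s)(a_q+s))\) is finite, and it is invariant
under \(s\mapsto a_pa_q/s\). Therefore
\[
   (JX)_{pq}(s)=X_{pq}(a_pa_q/s)
\]
defines an orthogonal involution \(J\) of \(\mathcal K\) which fixes the
constants. This substitution is suggested by the second representation
\(\int_0^1(tL_a+(1-t)R_a)^{-1}dt\) of the Hessian in terms of left and
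right multiplication by \(a\); compare \cite{LR}.

Given self-adjoint matrices \(h_i\), define \(A_{ij}\in\mathcal K\) by
\(A_{ij}(s)=h_iR_sh_j\). Then
\begin{equation}
  (A_{12},A_{34})=W(h_2,h_1,h_3,h_4).
  \label{eq:gram}
\end{equation}

\begin{lemma}[Crossing identity]\label{lem:crossing}
For all self-adjoint \(h_1,h_2,h_3,h_4\),
\[
 (A_{12},JA_{34})+(A_{13},JA_{24})=W(h_2,h_1,h_3,h_4).
\]
\end{lemma}

\begin{proof}
Put
\[
 c_{pqp'q'}=\re\bigl[(h_2)_{qp'}(h_1)_{p'p}(h_3)_{pq'}(h_4)_{q'q}\bigr],
 \qquad
 \kappa(x,y;u,v)=\int_0^\infty\frac{s\,ds}{(x+s)(y+s)(u+s)(xy+vs)} .
\]
Expanding in matrix entries, we get
\begin{align*}
 (A_{12},JA_{34})&=\sum c_{pqp'q'}\,\kappa(a_p,a_q;a_{p'},a_{q'}),\\
 (A_{13},JA_{24})&=\sum c_{pqp'q'}\,\kappa(a_{p'},a_{q'};a_p,a_q).
\end{align*}
In the second line we have exchanged \((p,q)\) with \((p',q')\) and
conjugated the product of entries. It is thus enough to show that
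\begin{equation}
 \kappa(x,y;u,v)+\kappa(u,v;x,y)
 =\int_0^\infty\frac{ds}{(x+s)(y+s)(u+s)(v+s)} .
 \label{eq:kernel}
\end{equation}
By continuity we may assume \(x\neq u\) and \(y\neq v\). Substitute
\(s=yr\) in the first integral and \(s=vr\) in the second. The left side
of \eqref{eq:kernel} becomes
\begin{align*}
 &\int_0^\infty\frac{r}{1+r}\,
 \frac{x+u+(y+v)r}{(x+yr)(u+yr)(x+vr)(u+vr)}\,dr\\
 &\qquad=\frac1{(x-u)(y-v)}\int_0^\infty
 \Bigl(\frac1{x+yr}-\frac1{u+yr}-\frac1{x+vr}+\frac1{u+vr}\Bigr)
 \frac{dr}{1+r}.
\end{align*}
Since \(\int_0^\infty\frac{dr}{(1+r)(x+yr)}
=\int_0^\infty\frac{ds}{(x+s)(y+s)}\), this equals
\[
 \frac1{(x-u)(y-v)}\int_0^\infty
 \Bigl(\frac1{x+s}-\frac1{u+s}\Bigr)
 \Bigl(\frac1{y+s}-\frac1{v+s}\Bigr)\,ds ,
\]
which is the right side of \eqref{eq:kernel}.
\end{proof}

The next lemma sharpens, for tuples, a consequence of Lieb's theorem on
the joint convexity of \((a,h)\mapsto\|h\|_a^2\) \cite{Lieb}. That
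convexity is the input of the dimension-free theory in \cite{CM,LJL}.

\begin{lemma}[Quartic estimates]\label{lem:quartic}
Let \(a\in M_n^{++}\), let \(h_1,\dots,h_d\) be self-adjoint, and let
\(N\geq d\). With the notation \eqref{eq:quantities}, there is a number
\(\Xi\geq\|P\|^2\) such that
\begin{equation}
 \frac Q2\leq\Xi,\qquad
 \sum_{i,j}\|C_{ij}\|^2-\frac{\|P\|^2}N\leq\frac Q2-\frac\Xi N,\qquad
 w\leq\frac{N+1}{2(N+2)}\,\Xi .
 \label{eq:quartic}
\end{equation}
\end{lemma}

\begin{proof}
Put
\[
 A=\sum_iA_{ii},\qquad b=(A,JA),\qquad
 w'=\sum_{i,j}W(h_i,h_j,h_i,h_j).
\]
By \eqref{eq:fourth} and \eqref{eq:gram},
\[
 Q=4w+2w',\qquad \|A\|^2=\sum_{i,j}\|A_{ij}\|^2=w,\qquad
 \sum_{i,j}(A_{ij},A_{ji})=w' .
\]
Apply Lemma~\ref{lem:crossing} to \((h_i,h_i,h_j,h_j)\) and to
\((h_j,h_i,h_i,h_j)\), and sum over \(i,j\). This gives
\begin{equation}
 b+\sum_{i,j}(A_{ij},JA_{ij})=w,\qquad
 2\sum_{i,j}(A_{ji},JA_{ij})=w' .
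 \label{eq:crossed}
\end{equation}
Now define
\[
 \xi_{ij}=A_{ji}+JA_{ij},\qquad
 \Xi=\Bigl\|\sum_i\xi_{ii}\Bigr\|^2=2w+2b .
\]
From \eqref{eq:crossed} we obtain
\begin{equation}
 \sum_{i,j}\|\xi_{ij}\|^2=2w+w'=\frac Q2,\qquad
 \sum_{i,j}(\xi_{ij},\xi_{ji})=2w'+2(w-b)=Q-\Xi .
 \label{eq:xi}
\end{equation}
By the Cauchy--Schwarz inequality, the second sum is at most the first.
This is the first estimate in \eqref{eq:quartic}.

Let \(\Pi\) be the orthogonal projection of \(\mathcal K\) onto the
constant self-adjoint functions. For such a function \(h\), the identity
\(Jh=h\) and \eqref{eq:third} give
\[
  (h,\xi_{ij})=(h,A_{ji}+A_{ij})=-\Phi'''_a(h_i,h_j,h).
\]
Hence \(\Pi\xi_{ij}=C_{ij}\), and in particular \(\|P\|^2\leq\Xi\). Since
\(N\geq d\), the quadratic form
\[
  (X_{ij})\longmapsto\sum_{i,j}\|X_{ij}\|^2
     -\frac1N\Bigl\|\sum_iX_{ii}\Bigr\|^2
\]
is nonnegative on \(\mathcal K\)-valued \(d\times d\) arrays. Its value at
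\((\xi_{ij})\) is \(Q/2-\Xi/N\), and it is the sum of its values at
\((C_{ij})\) and at \(((1-\Pi)\xi_{ij})\). This proves the second
estimate.

Finally, the first identity in \eqref{eq:crossed} shows that
\[
 b=\frac12\sum_{i,j}\|A_{ij}-JA_{ij}\|^2
 \geq\frac12\sum_i\|A_{ii}-JA_{ii}\|^2
 \geq\frac1{2N}\|A-JA\|^2=\frac{w-b}N .
\]
Thus \(b\geq w/(N+1)\), and \(\Xi=2w+2b\geq2w(N+2)/(N+1)\).
\end{proof}

\subsection{A Wirtinger inequality on manifolds}
\label{subsec:wirtinger}

For \(M=\mathbb T\), the following lemma is the logarithmic-mean
Wirtinger inequality of \cite{Zhao}. We repeat Zhao's argument, which
uses nothing about \(M\) except its spectral gap.

\begin{lemma}\label{lem:wirtinger}
Let \(f:M\to M_n^{++}\) be smooth and put
\(T=Lf-\sum_if_if^{-1}f_i\). Then
\begin{equation}
 \int\tr\bigl((f^{-1}T)^2\bigr)\,d\mu
 \geq\lambda\int\sum_i\tr\bigl((f^{-1}f_i)^2\bigr)\,d\mu .
 \label{eq:wirtinger}
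\end{equation}
\end{lemma}

\begin{proof}
Both sides are unchanged when \(f\) is replaced by \(cfc^*\) with a
constant \(c\in GL_n(\mathbb C)\). We use this freedom to move the
Karcher mean of \(f\) to the identity. Choose \(\varepsilon>0\) with
\(\varepsilon\leq f\leq\varepsilon^{-1}\). Then
\(\varepsilon cc^*\leq cfc^*\leq\varepsilon^{-1}cc^*\), so
\[
   \psi(c)=\int\tr\bigl((\log cfc^*)^2\bigr)\,d\mu
\]
tends to infinity with \(\|c\|_{\mathrm{op}}+\|c^{-1}\|_{\mathrm{op}}\).
Hence \(\psi\) has a minimum, and we may assume it is attained at
\(c=1\). Put \(X=\log f\). For self-adjoint \(h\), the derivative of
\(\psi(e^{th})\) at \(t=0\) is \(4\tr(h\,\E X)\). Therefore \(\E X=0\).

At a given point, diagonalize \(f\), with eigenvalues \(a_p\). Then
\((X_i)_{pq}=(f_i)_{pq}/\ell_{pq}\), where \(\ell_{pq}\) is the
logarithmic mean of \(a_p\) and \(a_q\). Since
\(\sqrt{a_pa_q}\leq\ell_{pq}\leq(a_p+a_q)/2\),
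\begin{equation}
 \tr(X_i^2)\leq\sum_{p,q}\frac{|(f_i)_{pq}|^2}{a_pa_q}
 \leq\sum_{p,q}\frac{a_p+a_q}{2\ell_{pq}}\,\frac{|(f_i)_{pq}|^2}{a_pa_q}
 =\tr(X_if^{-1}f_i).
 \label{eq:means}
\end{equation}
The first sum in \eqref{eq:means} is \(\tr((f^{-1}f_i)^2)\). Let
\(\mathcal E\) denote the integral on the right of \eqref{eq:wirtinger}.
The Poincar\'e inequality, applied entrywise, and \eqref{eq:means} give
\(\lambda\int\tr(X^2)\,d\mu\leq\mathcal E\).

The function \(r=\frac12\tr(X^2)\) satisfies \(r_i=\tr(Xf^{-1}f_i)\).
Since \(X\) commutes with \(f\),
\[
 Lr=\sum_i\tr(X_if^{-1}f_i)+\tr\bigl(Xf^{-1/2}Tf^{-1/2}\bigr).
\]
Integrating, and using \eqref{eq:means} and the Cauchy--Schwarz
inequality, we find
\[
 \mathcal E\leq-\int\tr\bigl(Xf^{-1/2}Tf^{-1/2}\bigr)\,d\mu
 \leq\Bigl(\frac{\mathcal E}{\lambda}\Bigr)^{1/2}
     \Bigl(\int\tr\bigl((f^{-1}T)^2\bigr)\,d\mu\Bigr)^{1/2}.
\]
This is \eqref{eq:wirtinger}.
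\end{proof}

For smooth \(g:M\to M_n^{++}\), we write from now on
\[
  F=Lg,\qquad B=\int\langle F,P\rangle\,d\mu,\qquad
  S=\int\|F\|^2\,d\mu-B .
\]
Apply Lemma~\ref{lem:wirtinger} to \(f=g+s\). Then \(T=F-A(s)\), where
\(A(s)=\sum_ig_iR_sg_i\). By \eqref{eq:third} and \eqref{eq:gram},
\[
  \int_0^\infty\tr\bigl((R_s(F-A(s)))^2\bigr)\,ds
  =\|F-A\|^2=\|F\|^2-\langle F,P\rangle+w .
\]
Integrating \eqref{eq:wirtinger} over \(s>0\) and using
\eqref{eq:fisher}, we conclude that
\begin{equation}
   S\geq\lambda\,\I(g)-\int w\,d\mu .
   \label{eq:gap}
\end{equation}

\subsection{Bochner's formula and Fisher-information decay}
\label{subsec:dissipation}

Assume \(\mathrm{CD}(K,N)\). Put \(g_*=-\sum_iV_ig_i\), so that
\(F=\sum_ig_{ii}+g_*\). Define three functions on \(M\):
\begin{align*}
 q_0&=\sum_{i,j}\|g_{ij}\|^2+\frac{\|g_*\|^2}{N-d}-\frac{\|F\|^2}N,\\
 q_1&=\sum_{i,j}\langle g_{ij},C_{ij}\rangle-\frac{\langle F,P\rangle}N,\\
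 q_2&=\sum_{i,j}\|C_{ij}\|^2-\frac{\|P\|^2}N .
\end{align*}
For every real \(c\) we have \(F-cP=\sum_i(g_{ii}-cC_{ii})+g_*\). The
Cauchy--Schwarz inequality with weights \(1,\dots,1,N-d\) therefore gives
\begin{equation}
   q_0-2cq_1+c^2q_2\geq0 .
   \label{eq:square}
\end{equation}

\begin{lemma}[Integration by parts]\label{lem:parts}
For every smooth \(g:M\to M_n^{++}\),
\begin{align}
 -\frac12\frac d{dt}\Big|_{t=0}\I(H_tg)&=S+\frac B2,
 \label{eq:derivative}\\
 \frac{N-1}N\,S&\geq K\,\I(g)+\int(q_0-q_1)\,d\mu,
 \label{eq:bochner}\\
 B&=\frac N{N+2}\int(Q-2q_1)\,d\mu .
 \label{eq:cubic}
\end{align}
\end{lemma}

\begin{proof}
For a vector field \(Y\), the weighted divergence
\(\sum_j(\nabla_jY_j-V_jY_j)\) has \(\mu\)-integral zero. We apply this to
three fields, noting that differentiation of the base point in
\(\langle\cdot,\cdot\rangle_g\) produces the term
\(\Phi'''_g(\cdot,\cdot,g_j)\).

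For \(Y_j=\langle g_j,F\rangle\), the divergence is
\(\|F\|^2+\sum_j\langle g_j,F_j\rangle-\langle F,P\rangle\). Hence
\begin{equation}
   S=-\int\sum_j\langle g_j,F_j\rangle\,d\mu .
   \label{eq:S}
\end{equation}
Differentiating \eqref{eq:fisher} along \(\partial_tg=F\), we get
\[
 \frac d{dt}\Big|_{t=0}\I(H_tg)
 =\int\Bigl(2\sum_j\langle g_j,F_j\rangle-\langle F,P\rangle\Bigr)d\mu
 =-2S-B ,
\]
which is \eqref{eq:derivative}.

Next take \(Y_j=\sum_i\langle g_i,g_{ij}\rangle\), and put
\(\Ric^V=\Ric+\nabla^2V\). The Bochner commutation formula, applied to
each matrix entry, reads
\[
  \sum_j(\nabla_jg_{ij}-V_jg_{ij})=F_i+\sum_j\Ric^V_{ij}g_j .
\]
Together with \eqref{eq:S}, it gives
\[
 S=\int\sum_{i,j}\Bigl(\|g_{ij}\|^2-\langle g_{ij},C_{ij}\rangle
      +\Ric^V_{ij}\langle g_i,g_j\rangle\Bigr)d\mu .
\]
The Gram matrix \((\langle g_i,g_j\rangle)\) is positive semidefinite, so
\eqref{eq:CD} implies
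\[
 \sum_{i,j}\Ric^V_{ij}\langle g_i,g_j\rangle
 \geq K\sum_i\|g_i\|^2+\frac{\|g_*\|^2}{N-d}.
\]
Thus \(S\geq K\I(g)+\int(q_0-q_1)\,d\mu+S/N\), which is
\eqref{eq:bochner}.

Finally, the divergence of \(Y_j=\sum_i\Phi'''_g(g_i,g_i,g_j)\) is
\[
 Q-2\sum_{i,j}\langle g_{ij},C_{ij}\rangle-\langle F,P\rangle
 =Q-2q_1-\frac{N+2}N\langle F,P\rangle .
\]
This proves \eqref{eq:cubic}.
\end{proof}

\begin{proposition}[Fisher-information dissipation]\label{prop:dissipation}
Let \(m>0\) satisfy \(N-1\leq m\leq\sqrt{N(N+2)}\), and put
\[
 \beta_m=\lambda-\frac{(N-1)\lambda-NK}m,\qquad
 \delta_m=\frac{(N-1)\bigl(N(N+2)-m^2\bigr)}{4m(N+2)^2}\geq0 .
\]
Then every smooth \(g:M\to M_n^{++}\) satisfies
\begin{equation}
 -\frac12\frac d{dt}\I(H_tg)
 \geq\beta_m\,\I(H_tg)+\delta_m\,\frac{\I(H_tg)^2}{\tr\E g},
 \qquad t\geq0 .
 \label{eq:dissipation}
\end{equation}
\end{proposition}

\begin{proof}
By the semigroup property it suffices to treat \(t=0\). Put
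\(\eta=1-(N-1)/m\in[0,1]\), so that \(\beta_m=\eta\lambda+NK/m\). Split
\eqref{eq:derivative} as
\[
  S+\frac B2=\eta S+\frac Nm\cdot\frac{N-1}N\,S+\frac B2 ,
\]
and apply \eqref{eq:gap}, \eqref{eq:bochner} and \eqref{eq:cubic} to the
three terms. We get \(S+B/2\geq\beta_m\I(g)+\int\rho\,d\mu\), where
\[
 \rho=\frac Nm(q_0-2cq_1)+\frac{N}{N+2}\,\frac Q2-\eta w,
 \qquad c=\frac{N+2+m}{2(N+2)} .
\]
Put
\[
  \gamma=\frac Nm\,c^2=\frac{N(N+2+m)^2}{4m(N+2)^2}.
\]
The arithmetic--geometric mean inequality gives \(\gamma\geq N/(N+2)\).
At each point of \(M\), we now use \eqref{eq:square}, then the last two
estimates in \eqref{eq:quartic}, and then the first:
\begin{align*}
 \rho&\geq-\gamma q_2+\frac N{N+2}\,\frac Q2-\eta w\\
 &\geq-\Bigl(\gamma-\frac N{N+2}\Bigr)\frac Q2
      +\Bigl(\frac\gamma N-\frac{\eta(N+1)}{2(N+2)}\Bigr)\Xi\\
 &\geq\Bigl(\frac N{N+2}-\frac{N-1}N\,\gamma
      -\frac{\eta(N+1)}{2(N+2)}\Bigr)\Xi .
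\end{align*}
After multiplication by \(4m(N+2)^2\), the last coefficient becomes
\begin{multline*}
 4mN(N+2)-(N-1)(N+2+m)^2-2(m-N+1)(N+1)(N+2)\\
 =(N-1)\bigl(N(N+2)-m^2\bigr).
\end{multline*}
Hence \(\rho\geq\delta_m\Xi\geq\delta_m\|P\|^2\). Finally, by
\eqref{eq:homogeneity} and \eqref{eq:fisher},
\[
 \I(g)^2=\Bigl(\int\langle P,g\rangle\,d\mu\Bigr)^2
 \leq\tr(\E g)\int\|P\|^2\,d\mu .
\]
This proves \eqref{eq:dissipation}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:CD}]
Take \(m=\sqrt{N(N+2)}\) in Proposition~\ref{prop:dissipation}. Then
\(\beta_m=\beta\), and Gronwall's lemma gives
\(\I(H_tg)\leq e^{-2\beta t}\I(g)\). If \(\beta>0\), then
\eqref{eq:debruijn} yields \(\ac(\Delta)\geq\beta\); if \(\beta\leq0\),
this bound is trivial. Testing on the scalar functions
\(1+\varepsilon\varphi\), where \(\Delta\varphi=\lambda\varphi\) and
\(\varepsilon\to0\), gives \(\ac(\Delta)\leq\lambda\). By the
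Lichnerowicz inequality, \(\beta_m\) is nondecreasing in \(m\). Since
\(\beta_N=K+\lambda/N\), and \(\beta_{N-1}=NK/(N-1)\) for \(N>1\), part
(i) follows.

For (ii), take \(m=N-1\). Then \(\beta_m=NK/(N-1)>0\) and
\(\delta_m=\delta\), and \eqref{eq:dissipation} can be written as
\[
  -\frac d{dt}\log\bigl(\beta_m+\delta\,\I(H_tg)\bigr)
  \geq2\delta\,\I(H_tg).
\]
Integrate over \(t>0\), and use \(\I(H_tg)\to0\) and
\eqref{eq:debruijn}. The result is \eqref{eq:improved}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sphere}]
The sphere satisfies \(\mathrm{CD}(d-1,d)\) and has \(\lambda=d\). Thus
\((N-1)\lambda=NK\), and Theorem~\ref{thm:CD}(i) gives
\(\ac(\Delta)=d\). Let \(d\geq2\), and normalize \(\tr\E g=1\) by
homogeneity. Since \(\log(1+x)<x\) for \(x>0\), inequality
\eqref{eq:improved} shows that \eqref{eq:main} is strict unless
\(\I(g)=0\), that is, unless \(g\) is constant.
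\end{proof}

\subsection{Transference and further consequences}
\label{subsec:transference}

\begin{proof}[Proof of Corollary~\ref{cor:theta}]
In a finite tracial von Neumann algebra, \(f\mapsto\tau(f\log f)\) is
\(L_2\)-continuous on norm-bounded sets of positive elements, as one sees
by approximating \(x\log x\) uniformly by polynomials. Replacing \(f\) by
\(H_\varepsilon f+\varepsilon\) and letting \(\varepsilon\to0\), we
therefore extend \eqref{eq:decay}, with \(\alpha=d\), to all bounded
positive measurable \(f:\Sph^d\to M_n\). Working block by block, we may
replace \(M_n\) by any finite-dimensional tracial algebra.

The algebra \(\mathcal N=\mathcal R_\theta^k\otimes M_n\) is injective,
since \(\mathbb Z^k\) is amenable. By Connes' theorem \cite{Connes}, it is
generated by an increasing sequence of finite-dimensional unital
subalgebras. The trace-preserving conditional expectations \(E_j\) onto
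these commute with \(H_t\) and \(\E\), and \(E_jf\to f\) boundedly in
\(L_2\). Hence \eqref{eq:decay} holds with \(\alpha=d\) for all positive
\(f\in L_\infty(\Sph^d)\,\bar\otimes\,\mathcal N\).

Now restrict to \(L_\infty(\Sph_\theta^d)\otimes M_n\), as in the
transference principle of \cite{GJL}. For \(f\) in this subalgebra,
\(\E f\) is gauge invariant, so \(\E f=(\tau\otimes\mathrm{id})(f)\). This
proves \(\ac(\Delta_\theta)\geq d\).

Conversely, \(h=z_1U_1+\bar z_1U_1^*\) is a nonzero self-adjoint element
of \(L_\infty(\Sph^d_\theta)\) with \(\tau(h)=0\) and
\(\Delta_\theta h=d\,h\). Testing \eqref{eq:decay} on
\(1+\varepsilon h\) as \(\varepsilon\to0\) gives
\(\alpha(\Delta_\theta)\leq d\). Since \(\ac\leq\alpha\), the proof is
complete.
\end{proof}

\begin{remark}[Beckner inequalities]
Suppose \(\beta>0\), and let \(1<p<2\). For \(x>0\) we have
\[
 \int_0^\infty\log\Bigl(1+\frac xs\Bigr)s^{p-2}ds=c_p\,x^{p-1},\qquad
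 \int_0^\infty\Bigl((x+s)\log\Bigl(1+\frac xs\Bigr)-x\Bigr)s^{p-2}ds
 =\frac{c_p}p\,x^p,
\]
with \(0<c_p<\infty\). Apply the CMLSI to \(g+s\) and integrate against
\(s^{p-2}ds\). This gives
\[
 \tr\Bigl(\int g^p\,d\mu-(\E g)^p\Bigr)
 \leq\frac p{2\beta}\tr\int(\Delta g)\,g^{p-1}\,d\mu .
\]
On \(\Sph^d\), where \(\beta=d\), the constant is optimal by
linearization. Complete inequalities of this type were introduced in
\cite{LJL}.
\end{remark}

\begin{remark}[Rigidity]
Let \(d\geq2\), let \(V\) be constant, and assume \(\Ric\geq d-1\). Then
Theorem~\ref{thm:CD} gives
\[
  \ac(\Delta)\geq d+\Bigl(1-\frac{d-1}{\sqrt{d(d+2)}}\Bigr)(\lambda-d).
\]
Thus \(\ac(\Delta)=d\) forces \(\lambda=d\), and by Obata's theorem
\cite{Obata} the manifold is the round sphere.
\end{remark}

\end{document}
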